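# Whitney's Extension Problem over Arbitrary Complete Ultrametric Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which functions on an arbitrary subset of $\mathbb K^n$ are restrictions of maps of class $C^{k,\omega}$, $C^k$ or $C^\infty$, where $\mathbb K$ is a complete ultrametric field of any characteristic. For $C^{k,\omega}$, a finiteness principle holds with constant exactly $1$, and it gives a formula for the infimum of the norms of all extensions. For $C^k$ and $C^\infty$, extendability is decided by iterated refinement. The results allow arbitrary affine conditions on Taylor polynomials. As an application, we prove a division theorem for smooth functions over complete discretely valued fields.

**Contents:** Introduction. Part I: Jets and difference quotients (§§1–2). Part II: The finiteness principle (§§3–4). Part III: The classes $C^k$ and $C^\infty$ (§§5–7). Appendix A. References.

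# Introduction

Given a function $f$ on a subset $E$ of $n$-space, how can one tell from its values whether it extends to a $C^k$-function on the whole space? Over the real numbers, this is Whitney's extension problem. Whitney solved it for $n=1$ by means of divided differences [22]. After work of Glaeser [14], Brudnyi and Shvartsman [7], and Bierstone, Milman and Pawłucki [6], Fefferman settled it for all $n$ and all finite $k$ ([10], [11]).

The question is particularly natural over an ultrametric field $\mathbb K$, such as $\mathbb Q_p$, $\mathbb C_p$ or $\mathbb F_q((t))$. There, $C^k$-maps are *defined* by continuous extendability of difference quotients ([20], [9], [2]; the definitions agree by [15]). In one variable, these quotients make sense on every set without isolated points, and the resulting function spaces are studied in [20] and [3]. In several variables, partial difference quotients need grids, and a general set contains none. The existing theory ([9], [15], [18]) accordingly deals with domains such as open sets and products of subsets of $\mathbb K$. To our knowledge, no criterion for general sets has been available when $n\ge2$. We give one for all $n$, all $k\le\infty$ and all complete ultrametric fields.

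The answer is most explicit for the class $C^{k,\omega}$, where the $k$-th difference quotients have a prescribed modulus of continuity $\omega$. For a finite combination $\mu=\sum_x c_x\delta_x$ of point evaluations, put
$$\|\mu\|^*:=\sup\Big\{r^{k-|\alpha|}\omega(r)\,\Big|\sum_{|x-a|<r}c_x(x-a)^\alpha\Big| \;:\; a\in\mathbb K^n,\ 0<r\le1,\ |\alpha|\le k\Big\}.$$
Growth conditions of this kind are familiar from $p$-adic distributions [1]. The ratios $|\mu(f)|/\|\mu\|^*$ take the place of the missing difference quotients: for every $f\colon E\to\mathbb K$,
$$\inf\{\|g\|_{k,\omega}: g|_E=f\}=\sup_{\mu\neq0}\frac{|\mu(f)|}{\|\mu\|^*},\tag{$*$}$$
*where $\mu$ involves at most $2^{\binom{n+k}{k}}$ points of $E$* (Corollary 4.3). No constant is lost. In the real case, finiteness principles hold up to a factor, which in general cannot be brought close to $1$ by using more points [12].

In Part I, we identify $C^k$-maps isometrically with suitable families of polynomials. A function on $E$ then becomes a "bundle" of affine conditions on these polynomials. We admit all such bundles. In particular, we need no module structure of the kind assumed in [11] and [13], so that linear differential equations with arbitrary coefficients are covered as well.

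Part II contains the finiteness principle (Theorem 4.1). For finite sets, we adapt Shvartsman's argument [21], which combines a tree with Helly's theorem; see [5] for the same bound on the number of points. Over $\mathbb R$, that argument gives a constant depending on the cardinality of the set. In our setting it loses nothing. The passage to infinite sets uses neither local compactness nor spherical completeness. Example 3.4 shows that the number of points cannot be lowered for general bundles.

In Part III, we show that a bundle of order $k$ has a $C^k$-solution if and only if its fibres survive a bounded number of Glaeser refinements (Theorem 5.4). We use Fefferman's form of the refinement [11], and construct the solution from Theorem 4.1 by successive approximation. The case $k=\infty$ follows in Theorem 6.3. Finally, for discretely valued $\mathbb K$, we prove that a linear system $Ag=f$ with polynomial matrix $A$ and smooth $f$ has a smooth solution if it has a formal solution at each point (Theorem 7.1). For polynomial matrices, this is the ultrametric counterpart of Malgrange's division theorem [17]. Two facts on convex sets are proved in an appendix.

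**Further topics and open problems.** We have not determined the least number of points for which $(*)$ holds, nor the least number of refinements in Theorems 5.4 and 6.3. It would also be interesting to extend Theorem 7.1 to equations $f=g\circ\varphi$ with a polynomial map $\varphi$. In positive characteristic, the image of $\varphi$ need not be semialgebraic, and our induction does not apply as it stands.

**Notation.** The field $\mathbb K$ is complete for a non-trivial ultrametric absolute value, and $\mathbb O$ is its valuation ring. The spaces $\mathbb K^n$ and $\mathbb K^d$ carry the maximum norm $|\cdot|$. A *ball* is a set $B_r(a):=\{x:|x-a|<r\}$ with $0<r\le1$, taken together with its radius. Two balls are nested or disjoint. We write $1_B$ for the characteristic function of $B$. Norms of functions and jets may be infinite, and $\inf\emptyset=\infty$.

# Part I: Jets and difference quotients

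# 1 Jets

Fix $n,d\in\mathbb N$ and $k\in\mathbb N_0$. Let $\mathcal P=\mathcal P_k$ be the space of polynomials of degree at most $k$ in $X=(X_1,\dots,X_n)$ with coefficients in $\mathbb K^d$. Its dimension is $D:=d\binom{n+k}{k}$. For $P=\sum c_\alpha(X-a)^\alpha$ and $r>0$, set $|P|_{a,r}:=\max_\alpha|c_\alpha|r^{|\alpha|}$.

**Definition 1.1** A *modulus* is a non-decreasing function $\omega\colon\,]0,\infty[\,\to\,]0,1]$ such that $\omega(1)=1$, the function $\omega(r)/r$ is non-increasing, and either $\omega=1$ or $\lim_{r\to0}\omega(r)=0$. In the second case, $\omega$ is called *proper*. We put
$$\|P\|_{a,r}:=\frac{|P|_{a,r}}{r^k\omega(r)}.$$
A *jet* on $S\subseteq\mathbb K^n$ is a family $\mathbf P=(P_x)_{x\in S}$ in $\mathcal P$. We define
$$[\mathbf P]:=\sup_{x\ne y}\|P_x-P_y\|_{x,|x-y|},\qquad \|\mathbf P\|:=\max\Big\{[\mathbf P],\ \sup_x\|P_x\|_{x,1}\Big\}.$$
A jet on $\mathbb K^n$ is a *Whitney jet* if, for the modulus $\omega=1$ and every $a$, we have $[\mathbf P|_{B_r(a)}]\to0$ as $r\to0$.

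The binomial formula and the properties of $\omega$ give two rules, which we use constantly:
$$\|P\|_{a,r}=\|P\|_{b,r}\quad\text{if }|a-b|\le r,\tag{1}$$
$$\|P\|_{a,s}\le\|P\|_{a,r}\le(s/r)^{k+1}\|P\|_{a,s}\quad\text{if }r\le s.\tag{2}$$
We may thus write $\|P\|_B:=\|P\|_{a,r}$ for $B=B_r(a)$. A jet on $\mathbb K^n$ with finite norm for some proper modulus is a Whitney jet.

**Lemma 1.2** (a) *Let $(B_i)$ be disjoint balls and $\mathbf P$ a jet on $S$ which vanishes outside their union. If $[\mathbf P|_{S\cap B_i}]\le M$ and $\|P_x\|_{B_i}\le M$ for all $i$ and all $x\in S\cap B_i$, then $\|\mathbf P\|\le M$. In particular, the jet $Q1_B$ has norm at most $\|Q\|_B$, for each $Q\in\mathcal P$.*

(b) *Given numbers $\delta(a)>0$ for $a\in\mathbb K^n$, there is a partition of $\mathbb K^n$ into balls $B_{r_i}(a_i)$ with $r_i\le\delta(a_i)$.*

**Proof.** (a) If $x\in B_i$ and $y\notin B_i$, then both $|x-y|$ and $1$ are at least the radius of $B_i$. Hence $\|P_x\|_{x,|x-y|}\le M$ and $\|P_x\|_{x,1}\le M$, by (2). The assertion follows.

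(b) Decrease each $\delta(a)$ to a number $2^{-m}$ with $m\in\mathbb N_0$, and keep the maximal sets among the $B_{\delta(a)}(a)$. $\square$

**Lemma 1.3** *Every jet $\mathbf P$ on a finite set $S$ is the restriction of a finite sum $\sum_jQ_j1_{B_j}$, where the $B_j$ are balls and $\|Q_j\|_{B_j}\le\|\mathbf P\|$.*

**Proof.** Write $S=\{x_1,\dots,x_m\}$. Let $B_j$ have centre $x_j$ and radius $\min\{1,|x_j-x_i|: i<j\}$. Suppose that $Q_1,\dots,Q_{j-1}$ satisfy the required bound and that $\mathbf P-\sum_{i<j}Q_i1_{B_i}$ vanishes at $x_1,\dots,x_{j-1}$. This jet has norm at most $\|\mathbf P\|$, so its value $Q_j$ at $x_j$ satisfies $\|Q_j\|_{B_j}\le\|\mathbf P\|$. Since $B_j$ contains no earlier point, the induction continues. $\square$

# 2 Taylor's formula and its converse

**Definition 2.1** A *grid of type* $\alpha\in\mathbb N_0^n$ is a family $\xi=(\xi_{i,j})\in\mathbb K^{n+|\alpha|}$ of *nodes*, where $1\le i\le n$ and $0\le j\le\alpha_i$. It is *regular* if $\xi_{i,j}\ne\xi_{i,l}$ for $j\ne l$. For $g\colon\mathbb K^n\to\mathbb K^d$ and regular $\xi$, put
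$$g^{\langle\alpha\rangle}(\xi):=\sum_{j_1,\dots,j_n}\frac{g(\xi_{1,j_1},\dots,\xi_{n,j_n})}{\prod_i\prod_{l\ne j_i}(\xi_{i,j_i}-\xi_{i,l})}.$$
The map $g$ is *of class $C^k$* if, for each $|\alpha|\le k$, this function extends continuously to all grids of type $\alpha$. In this case we set
$$\|g\|_k:=\max_{|\alpha|\le k}\sup_\xi|g^{\langle\alpha\rangle}(\xi)|,\qquad
\|g\|_{k,\omega}:=\max\Big\{\|g\|_k,\ \max_{|\alpha|=k}\sup_{\xi\ne\xi'}\frac{|g^{\langle\alpha\rangle}(\xi)-g^{\langle\alpha\rangle}(\xi')|}{\omega(|\xi-\xi'|)}\Big\}.$$
With $\xi_x$ denoting the grid with nodes $\xi_{i,j}=x_i$, the *Taylor polynomial* of $g$ at $x$ is
$$T_xg=T^k_xg:=\sum_{|\alpha|\le k}g^{\langle\alpha\rangle}(\xi_x)(X-x)^\alpha.$$

By [15, Theorem A], these are precisely the $C^k$-maps of [2]. Hence being $C^k$ is a local property [2, Lemma 4.9]. Note that $\|g\|_{k,\omega}=\|g\|_k$ for $\omega=1$. For $P\in\mathcal P$, we have $T_xP=P$, and $P^{\langle\alpha\rangle}$ is constant if $|\alpha|=k$.

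Suppose that $\xi'$ arises from $\xi$ by replacing a node $u$ of the $i$-th coordinate with $u'$, and that $\xi''$ arises from $\xi$ by adjoining $u'$. The usual recursion for divided differences reads
$$g^{\langle\alpha\rangle}(\xi)-g^{\langle\alpha\rangle}(\xi')=(u-u')\,g^{\langle\alpha+e_i\rangle}(\xi'').\tag{3}$$
It holds whenever $\xi''$ is regular, and for all grids if $g$ is $C^k$ and $|\alpha|<k$.

**Lemma 2.2** *Let $h$ be $C^k$ with $T_yh=0$, and let $r>0$. Let $m_j$ be the supremum of $|h^{\langle\alpha\rangle}(\xi)|$ over $|\alpha|=j$ and $|\xi-\xi_y|\le r$. Then $m_j\le r^{k-j}m_k$ for $j\le k$.*

**Proof.** Pass from $\xi$ to $\xi_y$, one node at a time. By (3), we get $m_j\le rm_{j+1}$ for $j<k$. $\square$

Applying the lemma to $h=g-T_yg$, we obtain, for $r=|x-y|>0$,
$$|T_xg-T_yg|_{x,r}\le r^k\sup\{|g^{\langle\alpha\rangle}(\xi)-g^{\langle\alpha\rangle}(\xi_y)|:|\alpha|=k,\ |\xi-\xi_y|\le r\}.\tag{4}$$

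**Lemma 2.3** *Let $Q\in\mathcal P$ and $B=B_r(a)$. For every $\alpha$ and every regular grid $\xi$ of type $\alpha$, the function $Q1_B$ satisfies $|(Q1_B)^{\langle\alpha\rangle}(\xi)|\le r^{-|\alpha|}|Q|_{a,r}$.*

**Proof.** We may assume that $a=0$ and that $Q$ is a scalar monomial. Both sides then factor over the coordinates, so let $n=1$ and $Q=X^\beta$. If no node lies in $B$, the left-hand side vanishes. If $m+1$ nodes lie in $B$, we have to estimate the $m$-th divided difference, at these nodes, of
$$X^\beta\prod_{u}(X-u)^{-1}=\sum_jc_jX^j,$$
where $u$ runs through the other $\alpha-m$ nodes. Since $|u|\ge r$, the series converges on $B$, and $|c_j|r^j\le r^{\beta-\alpha+m}$. The $m$-th divided difference of $X^j$ is zero for $j<m$, and otherwise it is a sum of monomials of degree $j-m$ in the nodes. This gives the bound $r^{\beta-\alpha}$. $\square$

Descriptions of $C^k$-maps by Taylor expansions can be found in [20] and [18]. We need the following isometric version.

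**Proposition 2.4** *The map $g\mapsto Tg:=(T_xg)_x$ is a bijection from the $C^k$-maps $\mathbb K^n\to\mathbb K^d$ onto the Whitney jets. For every modulus, $\|Tg\|=\|g\|_{k,\omega}$.*

**Proof.** By (4), $Tg$ is a Whitney jet and $\|Tg\|\le\|g\|_{k,\omega}$. It determines $g$, since $g(x)=(T_xg)(x)$.

Now let $\mathbf P$ be any jet on $\mathbb K^n$ with $\|\mathbf P\|\le M$, and put $g(x):=P_x(x)$. On each finite set, Lemma 1.3 writes $g$ as $\sum Q_j1_{B_j}$ with $\|Q_j\|_{B_j}\le M$. Let $r_j$ be the radius of $B_j$. Lemma 2.3 gives
$$|g^{\langle\alpha\rangle}(\xi)|\le M\quad\text{for }|\alpha|\le k\text{ and regular }\xi.\tag{5}$$
If $|\alpha|=k$ and $\xi''$ is regular, we apply Lemma 2.3 to both sides of (3), for each summand. This yields
$$|g^{\langle\alpha\rangle}(\xi)-g^{\langle\alpha\rangle}(\xi')|\le M\max_j\,\omega(r_j)\min\{1,|u-u'|/r_j\}\le M\omega(|u-u'|).$$
For a $C^k$-map $g$ and $\mathbf P=Tg$, these bounds extend to all grids by density. Changing one node at a time, we get $\|g\|_{k,\omega}\le\|Tg\|$.

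Finally, let $\mathbf P$ be a Whitney jet, $g(x):=P_x(x)$, $\omega=1$ and $\varepsilon>0$. Partition $\mathbb K^n$ into balls $B_i$ with centres $a_i$ such that $[\mathbf P|_{B_i}]\le\varepsilon$. Put $R_x:=P_{a_i}$ on $B_i$. Then $\|\mathbf P-\mathbf R\|\le\varepsilon$ by Lemma 1.2. The map $g_\varepsilon(x):=R_x(x)$ is locally polynomial, hence $C^k$, and $Tg_\varepsilon=\mathbf R$. By (5), $g_\varepsilon^{\langle\alpha\rangle}\to g^{\langle\alpha\rangle}$ uniformly on the dense set of regular grids as $\varepsilon\to0$. Thus the $g_\varepsilon^{\langle\alpha\rangle}$ converge uniformly on all grids. It follows that $g$ is $C^k$ and $Tg=\mathbf P$. $\square$

# Part II: The finiteness principle

In this part, $\omega$ is any modulus. Convexity is understood as in Appendix A.

# 3 Sections over finite sets

**Definition 3.1** A *bundle* (of order $k$) is a family $H=(H(x))_{x\in\mathbb K^n}$ of affine subspaces of $\mathcal P$, possibly empty. A *section over $S$* is a jet $\mathbf P$ on $S$ with $P_x\in H(x)$ for all $x\in S$. A *solution* of $H$ is a $C^k$-map $g$ such that $Tg$ is a section. We let $\nu(H,S)$ be the infimum of the norms of the sections over $S$, and set
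$$\nu(H):=\sup\{\nu(H,S):\#S\le2^D\}.$$

**Example 3.2** Given $f\colon E\to\mathbb K^d$, put $H_f(x):=\{P:P(x)=f(x)\}$ for $x\in E$, and $H_f(x):=\mathcal P$ otherwise. The solutions of $H_f$ are the $C^k$-extensions of $f$. Likewise, any system of linear differential equations of order at most $k$, imposed on any set, defines a bundle.

**Proposition 3.3** *If $M>\nu(H)$, then $H$ has a section of norm at most $M$ over every finite set $S$.*

**Proof.** We use induction on $\#S$, and may assume that $\#S>2^D$.

A finite set of diameter $r>0$ splits into two non-empty parts such that all distances between the parts equal $r$. Indeed, take one class of the equivalence relation $|x-y|<r$ and its complement. Always keeping the larger part, we obtain non-empty sets
$$S=S_0\supsetneq S_1\supsetneq\dots\supsetneq S_{D+1},$$
because $\#S_i>2^{D-i}$ for $i\le D$. For $i\le D$, let $r_i$ be the diameter of $S_i$ and $T_i:=S_i\setminus S_{i+1}$. Put $T_{D+1}:=S_{D+1}$ and $r_{D+1}:=r_D$, and fix $a\in T_{D+1}$. The $r_i$ are non-increasing, and $|x-y|=r_i$ whenever $x\in T_i$, $y\in T_j$ and $i<j$.

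Let $G_i$ be the set of all $Q\in\mathcal P$ for which there is a section $\mathbf P$ over $T_i$ with
$$\|\mathbf P\|\le M\quad\text{and}\quad\|P_x-Q\|_{a,r_i}\le M\ \text{ for all }x\in T_i.$$
This set is convex, being a projection of a convex set.

Any $D+1$ of the sets $G_0,\dots,G_{D+1}$ meet. To see this, fix $j$. By induction, there is a section $\mathbf P$ of norm at most $M$ over $S\setminus T_j$. Put $b:=a$ if $j\le D$, and choose $b\in T_D$ if $j=D+1$. For $i\ne j$ and $x\in T_i$, both $|x-a|$ and $|x-b|$ are at most $r_i$. Hence $P_b\in G_i$, by (1) and (2).

Lemma A.1 now gives some $Q\in\bigcap_iG_i$. Join the corresponding sections over the $T_i$. For $x\in T_i$ and $y\in T_j$ with $i<j$, we have
$$\|P_x-P_y\|_{x,|x-y|}=\|P_x-P_y\|_{a,r_i}\le\max\{\|P_x-Q\|_{a,r_i},\|P_y-Q\|_{a,r_j}\}\le M.$$
Thus the joined section has norm at most $M$. $\square$

**Example 3.4** In general, $2^D$ cannot be replaced with $2^D-1$, even at the cost of a constant. Take $n=1$, $k=0$, $d=D$, $\omega(r)=\min\{r,1\}$, and $t\in\mathbb K$ with $0<|t|<1$. For $\epsilon\in\{0,1\}^D$ and $v\in\mathbb K^D$, put
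$$x_\epsilon:=\sum_i\epsilon_it^{D+1-i},\qquad\phi_{D+1}:=-1,\qquad\phi_i(\epsilon,v):=v_i+t\epsilon_i\phi_{i+1}(\epsilon,v).$$
Let $H(x_\epsilon):=\{v:\phi_1(\epsilon,v)=0\}$, and $H(x):=\mathcal P$ elsewhere.

*Every section $v(\epsilon)$ over these $2^D$ points has norm at least $1$.* Suppose its norm is less than $1$. We claim that $|\phi_i(\epsilon,v(\epsilon))|<|t|^{D+1-i}$ whenever $\epsilon_1=\dots=\epsilon_{i-1}=1$. This is clear for $i=1$. If also $\epsilon_i=1$, let $\epsilon'$ arise from $\epsilon$ by changing $\epsilon_i$ to $0$. Then
$$t\phi_{i+1}(\epsilon,v(\epsilon))=\phi_i(\epsilon,v(\epsilon))-\phi_i(\epsilon',v(\epsilon'))-(v_i(\epsilon)-v_i(\epsilon')),$$
which gives the claim for $i+1$. For $i=D+1$, we get $1<1$, a contradiction.

*If any one point $x_\eta$ is omitted, there is a section of norm at most $|t|$.* For $v=0$, the error $\phi_1$ equals $-t^D$ at $(1,\dots,1)$ and vanishes elsewhere. Add $\pm t^{D+1-i}$ to $v_i$ on the ball of radius $|t|^{D-i}$ about $x_\eta$. This correction has norm at most $|t|$. It changes $\phi_1$ by $\pm t^D$ at the two points $(1,\dots,1,*,\eta_{i+1},\dots,\eta_D)$, and nowhere else. For $i=D,\dots,1$, apply it with the appropriate sign whenever $\eta_i=0$. This moves the error to $\eta$.

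# 4 From finite sets to arbitrary sets

**Theorem 4.1 (Finiteness Principle)** *For every bundle $H$, we have $\nu(H,\mathbb K^n)=\nu(H)$.*

**Proof.** Only "$\le$" needs proof. Call $Q\in\mathcal P$ *$M$-admissible* for a ball $B$ if, over every finite set $S\subseteq B$, there is a section $\mathbf P$ with
$$[\mathbf P]\le M\quad\text{and}\quad\|P_x-Q\|_B\le M\ \text{ for all }x\in S.$$

*Claim. Let $Q$ be $M$-admissible for $B$, let $B'\subseteq B$ be a ball of smaller radius, and let $M'>M>0$. Then some $Q'$ with $\|Q'-Q\|_B\le M'$ is $M'$-admissible for $B'$.*

For a finite non-empty set $S\subseteq B'$, let $C_S$ consist of all $R\in\mathcal P$ such that $\|R-Q\|_B\le M$ and such that some section $\mathbf P$ over $S$ satisfies $[\mathbf P]\le M$ and $\|P_x-R\|_{B'}\le M$ on $S$. These sets are convex and form a downward directed family. They are non-empty: take for $R$ any value of the section provided by the admissibility of $Q$. Moreover,
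$$\{R:\|R\|_{B'}\le M\}\subseteq C_S-C_S\subseteq\{R:\|R\|_B\le M\}.$$
By Lemma A.2, there are $S_0$ and $\lambda\in\mathbb K$, with $1\le|\lambda|\le M'/M$, such that $C_{S_0}-C_{S_0}\subseteq\lambda(C_S-C_S)$ for all $S$.

Choose $Q'\in C_{S_0}$. Given $S$, pick $R\in C_{S\cup S_0}$. Then $Q'=(1-\lambda)R+\lambda R'$ for some $R'\in C_S$. Form the same combination of the sections over $S$ belonging to $R$ and $R'$. The result is a section, since the fibres of $H$ are affine, and all bounds are multiplied by at most $|\lambda|$. This proves the claim.

Now fix $\nu(H)<M_0<M_1<\dots<M_\infty<\infty$ and $0<\theta<1$. By Proposition 3.3, $0$ is $M_0$-admissible for all balls of radius $1$. Starting from this, the claim assigns an $M_m$-admissible polynomial to each ball of radius $\theta^m$. Write $Q_m(x)$ for the polynomial assigned to $B_{\theta^m}(x)$. Then $\|Q_{m+1}(x)-Q_m(x)\|_{x,\theta^m}\le M_\infty$. For fixed $x$, the convex sets
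$$C_m:=\{P\in H(x):\|P-Q_m(x)\|_{x,\theta^m}\le M_\infty\}$$
are therefore non-empty and nested.

They have a common point. If $\omega$ is proper, this follows from completeness, since they are closed and their diameters tend to $0$. If $\omega=1$, let $\tau$ delete the terms of degree $k$ in $X-x$. The same reasoning gives a common point $R$ of the convex sets $\tau C_m$. Choose $P_m\in C_m$ with $\tau P_m=R$. Then $\|P_0-P_m\|_{x,r}$ does not depend on $r$, and it is at most $M_\infty$ for $r=1$. Hence $P_0\in C_m$ for all $m$.

Choose such a common point $P_x$ for each $x$. Then $\|P_x\|_{x,1}\le M_\infty$, which also controls all pairs with $|x-y|\ge1$. If $\theta^{m+1}\le|x-y|<\theta^m$, then $Q_m(x)=Q_m(y)$, and (2) gives
$$\|P_x-P_y\|_{x,|x-y|}\le\theta^{-k-1}M_\infty.$$
Let $\theta\to1$ and $M_\infty\to\nu(H)$. $\square$

**Remark 4.2** If $\mathbb K$ is discretely valued, we can take $\lambda=1$. The same proofs then apply to bundles with arbitrary convex fibres, and thus to conditions such as $|g(x)-f(x)|\le\varepsilon(x)$.

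**Corollary 4.3** *Let $\omega$ be proper, $E\subseteq\mathbb K^n$ and $f\colon E\to\mathbb K^d$. For $S\subseteq E$, let $\|f\|_S$ be the infimum of $\|g\|_{k,\omega}$ over all $C^k$-extensions $g$ of $f|_S$. Then*
$$\|f\|_E=\sup\{\|f\|_S:S\subseteq E,\ \#S\le2^D\}.$$
*If $d=1$, formula $(*)$ of the introduction holds.*

**Proof.** Proposition 2.4 gives $\|f\|_E=\nu(H_f,\mathbb K^n)$, and $\nu(H_f,S)\le\|f\|_{S\cap E}$ for all $S\subseteq\mathbb K^n$. The first assertion therefore follows from Theorem 4.1.

Let $d=1$, let $S$ be finite, and let $\mu$ be supported in $S$. Lemma 1.3 gives $|\mu(h)|\le\|\mu\|^*\|h\|_S$ for all $h\in\mathbb K^S$. Testing on the functions $(X-a)^\alpha1_{B_r(a)}$ and using Lemma 1.2, we see that $\|\mu\|^*$ is the norm of $\mu$ in the dual of $(\mathbb K^S,\|\cdot\|_S)$.

For each $t<1$, a finite-dimensional ultrametric normed space over $\mathbb K$ has a basis with $\|\sum c_ie_i\|\ge t\max|c_i|\|e_i\|$ [19, Chapter 3]. Its coordinate functionals show that $\|h\|_S=\sup_\mu|\mu(h)|/\|\mu\|^*$. This proves $(*)$. $\square$

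# Part III: The classes $C^k$ and $C^\infty$

From now on, all norms of jets refer to $\omega=1$.

# 5 Refinement of bundles

**Definition 5.1** The *refinement* $H'$ of a bundle $H$ is defined as follows. An element $P\in H(a)$ belongs to $H'(a)$ if for each $\varepsilon>0$ there is $\delta>0$ with this property: for every $S\subseteq B_\delta(a)$ with $\#S\le2^D$, there is a section $\mathbf P$ over $S\cup\{a\}$ with $P_a=P$ and $[\mathbf P]\le\varepsilon$. We write $H^{(j)}$ for the $j$-th iterated refinement, and call $H$ *stable* if $H'=H$.

Taking affine combinations of sections shows that $H'$ is a bundle. It has the same solutions as $H$, by Proposition 2.4. The fibre $H'(a)$ depends only on $H$ near $a$. Taking $S=\{y\}$, we see that
$$\operatorname{dist}(P,H(y))\to0\quad\text{as }y\to a,\quad\text{for each }P\in H'(a).\tag{6}$$

The next lemma and its proof are the classical ones ([14], [6], [11]).

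**Lemma 5.2** *The bundle $H^{(2D+1)}$ is stable.*

**Proof.** Put $\dim\emptyset:=-1$. Affine independence is an open condition. Hence (6) gives $\dim H(y)\ge\dim H'(a)$ for $y$ near $a$.

We show for $j=0,\dots,D$: if $\dim H^{(2j+1)}(a)\ge D-j$, then $H^{(l)}(a)=H^{(2j+1)}(a)$ for all $l\ge2j+1$. For $j=0$, the hypothesis forces $H(y)=\mathcal P$ near $a$, and the conclusion follows.

Suppose that the statement holds for $j$, and that $\dim H^{(2j+3)}(a)\ge D-j-1$. Then $\dim H^{(2j+2)}(y)\ge D-j-1$ for $y$ near $a$. For such $y$, we have $H^{(2j+1)}(y)=H^{(2j+2)}(y)$. This follows from the induction hypothesis if the first space has dimension at least $D-j$, and from equality of dimensions otherwise. Since refinement is local, nothing changes near $a$ from then on.

The case $j=D$ covers all non-empty fibres, and empty fibres remain empty. $\square$

**Lemma 5.3** *Let $H$ be stable, $\mathbf Q$ a section over $\mathbb K^n$, and $\varepsilon>0$. There is a locally constant jet $\mathbf R$ with $\|\mathbf R\|\le\|\mathbf Q\|$ such that the bundle $H-\mathbf R:=(H(x)-R_x)_x$ is stable and $\nu(H-\mathbf R)\le\varepsilon$.*

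**Proof.** For each $a$, choose $\delta(a)$ as in Definition 5.1, for $P=Q_a$ and the given $\varepsilon$. Partition $\mathbb K^n$ into balls $B_i=B_{r_i}(a_i)$ as in Lemma 1.2(b), and put $R_x:=Q_{a_i}$ on $B_i$. If $x\in B_i$ and $y\in B_j$ with $i\ne j$, then $|x-y|=|a_i-a_j|>|x-a_i|$. Hence $\|\mathbf R\|\le\|\mathbf Q\|$. Locally constant translations preserve stability.

Let $\#S\le2^D$. For each $i$, choose a section $\mathbf P$ over $(S\cap B_i)\cup\{a_i\}$ with $P_{a_i}=Q_{a_i}$ and $[\mathbf P]\le\varepsilon$. Then $\|P_x-R_x\|_{B_i}\le\varepsilon$ on $S\cap B_i$. By Lemma 1.2(a), the differences $P_x-R_x$ form a section of $H-\mathbf R$ over $S$ of norm at most $\varepsilon$. $\square$

**Theorem 5.4** *Let $H$ be a bundle of order $k$, and put $H^*:=H^{(2D+1)}$. Then $H$ has a solution if and only if all fibres of $H^*$ are non-empty. In this case,*
$$H^*(a)=\{T_ag:g\text{ solves }H\}\quad\text{for all }a,\qquad\inf\{\|g\|_k:g\text{ solves }H\}=\nu(H^*).$$
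*In particular, a map $f\colon E\to\mathbb K^d$ has a $C^k$-extension to $\mathbb K^n$ if and only if all fibres of $H_f^{(2D+1)}$ are non-empty.*

**Proof.** Every solution of $H$ solves $H^*$. This gives necessity, the inclusion "$\supseteq$" and the inequality "$\ge$". For the rest, we may assume by Lemma 5.2 that $H=H^*$ is stable with non-empty fibres.

Let $\mathbf Q_0$ be any section over $\mathbb K^n$, and let $\varepsilon>0$. We apply Lemma 5.3 and Theorem 4.1 alternately. This produces locally constant jets $\mathbf R_0,\mathbf R_1,\dots$ and, for $j\ge1$, sections $\mathbf Q_j$ of $H-\mathbf R_0-\dots-\mathbf R_{j-1}$, such that
$$\|\mathbf R_j\|\le\|\mathbf Q_j\|\quad(j\ge0),\qquad\|\mathbf Q_j\|\le2^{-j}\varepsilon\quad(j\ge1).$$
The sum $\mathbf P:=\sum_j\mathbf R_j$ differs from locally constant jets by jets of arbitrarily small norm. It is therefore a Whitney jet. It is also the pointwise limit of the sections $\mathbf R_0+\dots+\mathbf R_{j-1}+\mathbf Q_j$ of $H$, and hence a section. By Proposition 2.4, $\mathbf P=Tg$ for a solution $g$ with $\|g\|_k\le\max\{\|\mathbf Q_0\|,\varepsilon\}$. Choosing $\mathbf Q_0$ by Theorem 4.1 gives the formula for the infimum.

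Finally, if $P\in H(a)$, replacing $H(a)$ with $\{P\}$ leaves the bundle stable. Thus there is a solution with $T_ag=P$. $\square$

# 6 From $C^k$ to $C^\infty$

Let $\tau_x\colon\mathcal P_{k+1}\to\mathcal P_k$ delete the terms of degree $k+1$ in $X-x$.

**Definition 6.1** A *tower* is a sequence $(H_k)_{k\in\mathbb N_0}$, where $H_k$ is a bundle of order $k$. A *solution* of the tower is a $C^\infty$-map which solves every $H_k$. The *refinement* of the tower has the fibres
$$\{P\in H_k'(x)\cap\tau_xH_{k+1}(x):\tau_xP\in H_{k-1}(x)\},$$
the last condition being omitted for $k=0$. Iterating, and intersecting at limit stages, we obtain towers $(H_k^\beta)_k$ for all ordinals $\beta$.

All these towers have the same solutions. Since they decrease, they are eventually constant. We call the final one the *core*. In the core, each $H_k$ is stable and $\tau_xH_{k+1}(x)=H_k(x)$.

**Lemma 6.2** *If $\mathbb K$ has a countable dense subset, the core is reached at a countable ordinal.*

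**Proof.** Let $V$ run through a countable base of the topology of $\mathcal P_k$. Let $O_\beta(k,V)$ be the interior of $\{x:H^\beta_k(x)\cap V\ne\emptyset\}$. In a separable metric space, an increasing family of closed sets indexed by the countable ordinals is eventually constant. Hence there is a countable $\beta$ with $O_\beta(k,V)=O_{\beta+2}(k,V)$ for all $k$ and $V$.

If $P\in H_k^{\beta+1}(x)\cap V$, then $x\in O_\beta(k,V)$ by (6). Thus $H_k^{\beta+2}(x)$ meets $V$. This holds for all $V$ containing $P$, and the fibre is closed, so $P\in H_k^{\beta+2}(x)$. $\square$

**Theorem 6.3** *A tower has a solution if and only if all fibres of its core are non-empty. In particular, $f\colon E\to\mathbb K^d$ has a $C^\infty$-extension if and only if this holds for the tower formed by the bundles $H_f$ of all orders.*

**Proof.** Necessity is clear. Conversely, assume that the tower equals its core and has non-empty fibres.

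Let $g_k$ solve $H_k$. For each $a$, lift $T_a^kg_k$ to $H_{k+1}(a)$. Theorem 5.4 gives a solution $h_a$ of $H_{k+1}$ with $T_a^kh_a=T_a^kg_k$. The Whitney jet $T^k(h_a-g_k)$ vanishes at $a$, and its seminorm $[\,\cdot\,]$ is at most $2^{-k}$ on small balls about $a$. Partition $\mathbb K^n$ into such balls $B_i$, with centres $a_i$, and put $g_{k+1}:=h_{a_i}$ on $B_i$. Then $g_{k+1}$ solves $H_{k+1}$. By Lemma 1.2(a) and Proposition 2.4,
$$\|g_{k+1}-g_k\|_k\le2^{-k}.$$

Start with a solution $g_0$ of $H_0$ and iterate. For each $\alpha$, the functions $g_l^{\langle\alpha\rangle}$ with $l\ge|\alpha|$ converge uniformly. Hence $g:=\lim g_l$ is $C^\infty$, and $T^k_xg=\lim_lT_x^kg_l\in H_k(x)$. $\square$

Imposing conditions at a single point, we recover Borel's lemma: every formal power series is the Taylor series $T_a^\infty g$ of a smooth map.

# 7 Division of smooth functions

In this section, $\mathbb K$ is discretely valued. A smooth map is *flat* on a set if its Taylor series vanishes at each point of the set.

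**Theorem 7.1** *Let $A$ be a $q\times d$ matrix over $\mathbb K[X]$, and let $f\colon\mathbb K^n\to\mathbb K^q$ be smooth. Then $f=Ag$ for a smooth map $g\colon\mathbb K^n\to\mathbb K^d$ if and only if $T_x^\infty f\in A\cdot\mathbb K[[X-x]]^d$ for every $x\in\mathbb K^n$.*

As in the real case [17], we argue by induction over algebraic subsets. The algebraic input is Hironaka's formal division with parameters, used as in [4].

**Lemma 7.2** *Let $Z\subseteq\mathbb K^n$ be non-empty and Zariski closed. There are $e\in\mathbb N_0$, a polynomial $\Delta$ not vanishing identically on $Z$, and linear maps*
$$\Theta_x\colon\mathbb K[[X-x]]^q\to\mathbb K[[X-x]]^d\qquad(x\in Z,\ \Delta(x)\ne0)$$
*such that $A\Theta_xA=A$. Each coefficient of degree $j$ of $\Theta_xh$ is a linear combination of the coefficients of $h$ of degree at most $j+e$, with weights that are polynomials in $x$ and $1/\Delta(x)$.*

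**Proof.** Let $R$ be the ring of polynomial functions on an irreducible component of $Z$. Let $L$ be its field of fractions, and $z\in R^n$ the tuple of coordinate functions. Put $\tilde A:=A(z+Y)$ and $\mathcal M:=\tilde A\,L[[Y]]^d$.

Order the monomials of $L[[Y]]^q$ first by degree and then lexicographically. The initial term of a series is its smallest non-zero term. By Dickson's lemma, there are finitely many $G_i=\tilde AU_i$, with initial coefficient $1$, whose initial monomials generate those of all non-zero elements of $\mathcal M$. Truncating at high order, we may take the $U_i$ to be polynomial. Let $e$ bound the degrees of the initial monomials of the $G_i$. Choose $\Delta$, non-zero in $R$ and vanishing on the other components of $Z$, such that all $U_i$ have coefficients in $R_\Delta:=R[1/\Delta]$.

Given $h$, run through the monomials in increasing order. If the current monomial is divisible by the initial monomial of some $G_i$, remove it by subtracting a monomial multiple of the first such $G_i$. This gives $h=\sum_iu_iG_i+h_0$, where no monomial of $h_0$ is divisible by one of these initial monomials. The coefficients of degree $j$ of the $u_i$ are fixed $R_\Delta$-linear forms in the coefficients of $h$ of degree at most $j+e$.

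If $h\in\mathcal M$, then $h_0\in\mathcal M$, and hence $h_0=0$. Thus $\Theta h:=\sum_iu_iU_i$ satisfies $\tilde A\Theta\tilde A=\tilde A$. Now evaluate at $z=x$. $\square$

We also use Greenberg's theorem [16]. Let $\pi$ be a uniformizer and $F$ a finite system of polynomials over $\mathbb O$. The theorem provides positive integers $m_0,c_1,c_2$ with the following property: every $x\in\mathbb O^n$ with $F(x)\equiv0\bmod\pi^m$, where $m\ge m_0$, is congruent modulo $\pi^{\lfloor m/c_1\rfloor-c_2}$ to a zero of $F$ in $\mathbb O^n$.

**Proof of Theorem 7.1.** Necessity is clear. For sufficiency, we prove by Noetherian induction that, for every Zariski closed $Z\subseteq\mathbb K^n$, there is a smooth $g$ such that $f-Ag$ is flat on $Z$. The case $Z=\mathbb K^n$ is the theorem.

Let $Z\ne\emptyset$. Take $\Delta$ and $e$ from Lemma 7.2, and put $Z':=Z\cap\{\Delta=0\}$. By induction, we may assume that $f$ is flat on $Z'$. Define a tower as follows:

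- for $x\in Z\setminus Z'$, let $H_k(x)$ consist of the truncations of the formal solutions $u$ of $Au=T_x^\infty f$;
- for $x\in Z'$, let $H_k(x):=\{0\}$;
- for $x\notin Z$, let $H_k(x):=\mathcal P_k$.

The fibres are non-empty, and $\tau_xH_{k+1}(x)=H_k(x)$. By Theorem 6.3, it suffices to show that each $H_k$ is stable. Stability is clear outside $Z$. Fix $k$, a point $a\in Z$ and $P\in H_k(a)$. After a translation, $a=0$.

*Step 1: Reductions.* If $a\in Z'$, put $W:=Z'$. If $a\notin Z'$, put $W:=\{a\}$. In the latter case, Borel's lemma gives a smooth $g_*$ whose Taylor series at $a$ is a formal solution extending $P$. We replace $f$ with $f-Ag_*$, which translates $H_k$ near $a$ by a Whitney jet. In both cases, we now have $P=0$, and $f$ is flat on $W$.

Write $\rho(x):=\operatorname{dist}(x,W)$. There is an integer $s$ such that
$$|\Delta(x)|\ge\rho(x)^s\quad\text{for }x\in Z\text{ near }a.\tag{7}$$
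If $a\in Z'$, this follows from Greenberg's theorem, applied to $\Delta$ together with equations for $Z$. Otherwise, it follows from $\Delta(a)\ne0$.

Put $N:=2^{\dim\mathcal P_k}$. The balls $B_{\rho(x)}(x)$, for $x\notin W$ near $a$, avoid $W$, and any two of them are equal or disjoint. On each of them, $\rho$ is constant. Since $\rho(x)\le|x-a|$, it is enough to prove the following.

*Let $B$ be one of these balls, of radius $\rho$, and let $x_1,\dots,x_m\in Z\cap B$ be distinct, with $m\le N$. Then there is a smooth $g$ supported in $B$ with $T^k_{x_j}g\in H_k(x_j)$ for all $j$, and $\|g\|_k\le C\rho$.*

Indeed, adding such maps over finitely many balls gives the sections required in Definition 5.1. Here and below, $C$ and $c$ denote constants independent of $B$ and of the $x_j$, for $B$ sufficiently close to $a$.

*Step 2: The size of $f$.* Since the valuation is discrete, there is $x_0\in W$ at distance $\rho$ from all points of $B$. Let $l,t\in\mathbb N_0$. The difference quotients of $f$ of order $l+t$ are bounded on grids near $\xi_a$. By Lemma 2.2 at $x_0$, those of order $j\le l+t$ are at most $C\rho^{l+t-j}$ on grids with $|\xi-\xi_{x_0}|\le\rho$. Estimate (4), Lemma 1.2(a) and Proposition 2.4 now give
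$$\|f1_B\|_l\le C\rho^t.\tag{8}$$

*Step 3: Correction at one point after another.* Put $k_N:=k$ and $k_{j-1}:=2k_j+e$. Starting with $g_0:=0$, we construct smooth maps $g_j$ supported in $B$ such that
$$T^{k_j}_{x_i}g_j\in H_{k_j}(x_i)\quad(1\le i\le j),\qquad\|g_j\|_{k_j}\le C\rho^{-cj}\|f1_B\|_{k_0}.\tag{9}$$

Given $g_{j-1}$, put $l:=k_{j-1}$ and $h:=f1_B-Ag_{j-1}$. Multiplication by $X_i$ does not increase $\|\cdot\|_l$ on maps supported in $\mathbb O^n$. This follows from the Leibniz rule for divided differences, on ordering the $i$-th nodes so that the first lies in $\mathbb O$; if none does, the difference quotient vanishes. Hence
$$\|h\|_l\le C\rho^{-c(j-1)}\|f1_B\|_{k_0}.$$

The Taylor polynomials $T^l_{x_i}h$ vanish for $0\le i<j$. Put $r:=\min_{0\le i<j}|x_j-x_i|\le\rho$. By Proposition 2.4, $|T^l_{x_j}h|_{x_j,r}\le r^l\|h\|_l$. Thus all Taylor coefficients of $h$ at $x_j$ of degree at most $k_j+e$ are bounded by $r^{k_j}\|h\|_l$.

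Let $u:=\Theta_{x_j}T^\infty_{x_j}h$, and let $Q\in\mathcal P_{k_j}$ be its truncation. By Lemma 7.2 and (7), the coefficients of $Q$ at $x_j$ are bounded by $C\rho^{-c}r^{k_j}\|h\|_l$, where one $c$ serves for all $j\le N$. Put
$$g_j:=g_{j-1}+Q1_{B_r(x_j)}.$$
Lemma 1.2(a) and Proposition 2.4 give the estimate in (9). Nothing has changed near $x_1,\dots,x_{j-1}$. Since $T^\infty_{x_j}h$ lies in the image of $A$, we have $Au=T^\infty_{x_j}h$. Thus $T^\infty_{x_j}g_{j-1}+u$ is a formal solution at $x_j$, and its truncation is $T^{k_j}_{x_j}g_j$. This proves (9).

Finally, take $g:=g_m$ and apply (8) with $l=k_0$ and an integer $t\ge cN+1$. $\square$

# A Convex sets

Let $V$ be a $\mathbb K$-vector space of finite dimension $D$. A subset of $V$ is *convex* if it is empty or a coset of an $\mathbb O$-submodule. Equivalently, it is closed under linear combinations whose coefficients lie in $\mathbb O$ and have sum $1$. Intersections and affine images of convex sets are convex. Convex sets are closed, since a submodule is an open subgroup of its linear span.

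The first lemma is the ultrametric Helly theorem (see [8]).

**Lemma A.1** *If any $D+1$ of the convex sets $C_0,\dots,C_{D+1}\subseteq V$ have a common point, then all of them do.*

**Proof.** Choose $v_j\in\bigcap_{i\ne j}C_i$. There are scalars $c_j$, not all zero, with $\sum c_jv_j=0$ and $\sum c_j=0$. If $|c_i|$ is maximal, then $v_i=\sum_{j\ne i}(-c_j/c_i)v_j\in C_i$. $\square$

The second lemma is our substitute for spherical completeness.

**Lemma A.2** *Let $(\sigma_i)$ be a downward directed family of $\mathbb O$-submodules of $V$, all lying between two fixed bounded open submodules. For each $\varepsilon>0$, there are an index $i_0$ and $\lambda\in\mathbb K$, with $1\le|\lambda|\le1+\varepsilon$, such that $\sigma_{i_0}\subseteq\lambda\sigma_i$ for all $i$.*

**Proof.** If the valuation is discrete, the quotient of the two fixed modules has finite length. The family then has a least member, and we take $\lambda=1$.

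Assume that the valuation is dense. The norms $p_i(v):=\inf\{|c|:v\in c\sigma_i\}$ form an upward directed family, whose supremum $p$ is a norm. We have $\{p_i<1\}\subseteq\sigma_i\subseteq\{p_i\le1\}$. It therefore suffices to find, for each $\theta>1$, an index $i$ with $p\le\theta p_i$. We use induction on $\dim V$, the case $V=0$ being trivial.

Write $V=W\oplus\mathbb Kv$. Let $\delta_i>0$ be the $p_i$-distance from $v$ to $W$, and put $\delta:=\sup_i\delta_i<\infty$. Choose $i$ such that $p\le\theta p_i$ on $W$ and $\delta\le\theta\delta_i$. Changing $v$ by an element of $W$, we may assume that $p_i(v)\le\theta\delta_i$.

If $p_j\ge p_i$, choose $w\in W$ with $p_j(v-w)\le\theta\delta$. Then $p_i(w)\le\theta\delta$, so $p(w)\le\theta^2\delta$ and $p_j(v)\le\theta^2\delta$. Hence $p(v)\le\theta^3\delta_i$.

For arbitrary $w\in W$, we have $\delta_i\le p_i(v+w)$ and $p_i(w)\le\theta p_i(v+w)$. Consequently,
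$$p(v+w)\le\max\{\theta^3\delta_i,\theta p_i(w)\}\le\theta^3p_i(v+w).$$
Thus $p\le\theta^3p_i$ on $V$. Since $\theta>1$ was arbitrary, this completes the induction. $\square$
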